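\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,times}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\gc}{\textsc{GCBP}}
\newcommand{\opt}{\mbox{\textsc{opt}}}
\newcommand{\lp}{\mbox{\textsc{lp}}}
\newcommand{\fnfi}{\mbox{\textsc{fnfi}}}

\begin{document}

\title{The additive approximability of bin packing\\ with general cost structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Continuing the work of Epstein and Levin, we study {\sc bin packing with general cost structures} (\gc), where a bin holding $k$ items costs $f(k)$, for a non-decreasing concave function with $f(0)=0$ and $f(1)=1$. Their AFPTAS has an additive term exponential in $1/\eps$. We give a deterministic polynomial time algorithm of cost $\opt+O(\sqrt{\opt})$, and hence an AFPTAS with additive term $O(1/\eps)$. Both exponents are optimal: unless $P=NP$, neither an error of $\opt^{1/2-\delta}$ nor an additive term of $(1/\eps)^{1-\delta}$ is achievable for any $\delta>0$. We also remove the concavity assumption. For arbitrary non-decreasing functions, where only an APTAS was known, we give an AFPTAS, and we show that an error of $\opt^{1-\delta}$ is NP-hard to achieve. Under the Exponential Time Hypothesis, the errors of both algorithms are optimal up to polylogarithmic factors.
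\end{abstract}

\section{Introduction}
In classic bin packing, items must be distributed among as few unit bins as possible, so all bins cost the same. In many applications, however, the cost of handling a bin grows with the number of items in it, with economies of scale. Anily, Bramel and Simchi-Levi \cite{ABSL} proposed {\sc bin packing with general cost structures} (\gc) as a model for such situations.

An instance consists of items $I=\{1,\ldots,n\}$ with rational sizes $s_i\in[0,1]$, and of the rational values of a non-decreasing concave function $f$ on $\{0,\ldots,n\}$, where $f(0)=0$ and $f(1)=1$. A {\it packing} partitions $I$ into bins of total size at most 1, and a bin with $k$ items costs $f(k)$. We write \opt\ for the minimum total cost. Note that $1\le\opt\le n$ and $\sum_i s_i\le\opt$. If $f$ is not required to be concave, we call the problem {\it monotone} \gc.

An algorithm has {\it error} $E$ if its cost is always at most $\opt+E$. An asymptotic polynomial time approximation scheme (APTAS) returns, for each fixed $\eps>0$ and in polynomial time, a packing of cost at most $(1+\eps)\opt+t(\eps)$. We call $t(\eps)$ its {\it additive term}. The scheme is an AFPTAS if its running time is also polynomial in $1/\eps$.

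Anily et al.\ \cite{ABSL} analyzed greedy heuristics for \gc. Epstein and Levin \cite{EL} designed an AFPTAS, whose additive term is exponential in $1/\eps$. Eisenbrand, Kakimura, Rothvo{\ss} and Sanit\`a \cite{EKRS} bounded the additive integrality gap of the configuration linear program by $O(\log^2 n)$ when all costs are at most 1. In the present scaling this is $O(f(n)\log^2 n)$. That bound is strong when $f(n)$ is small, but $f(n)$ can be of the order of \opt. For monotone \gc, Jaykrishnan and Levin \cite{JL} gave an APTAS. It enumerates $n^{\Theta(1/\eps^3)}$ guesses and is therefore not an AFPTAS.

Much smaller errors are known for classic bin packing: $O(\log^2\opt)$ by Karmarkar and Karp \cite{KK}, and $O(\log\opt)$ by Hoberg and Rothvo{\ss} \cite{HR}. Every constant error was recently shown to be NP-hard \cite{OAI}, and Doron-Arad \cite{DA} strengthened this to $\Omega(\log^*\opt)$. We are not aware of a stronger previous lower bound for \gc. It is thus natural to ask whether \gc\ also admits a polylogarithmic error.

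In this paper we show that it does not, unless $P=NP$, and we find the correct exponent with and without concavity. The results are as follows (Theorems \ref{thm:mono}, \ref{thm:main} and \ref{thm:hard}). Here $\delta>0$ is arbitrary, $c$ is an absolute constant, and ETH is the Exponential Time Hypothesis.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c|c}
 & our error & impossible if $P\ne NP$ & impossible under ETH\\ \hline
\gc & $O(\sqrt{\opt})$ & $\opt^{1/2-\delta}$ & $\sqrt{\opt}/\log^c\opt$\\
monotone \gc & $O\bigl(\opt\,\frac{(\log\log\opt)^2}{\log\opt}\bigr)$ & $\opt^{1-\delta}$ & $\opt/\log^c\opt$
\end{tabular}
\end{center}
Both algorithms are deterministic, and the hidden constants do not depend on $f$. (Expressions with logarithms are read as $O(1)$ for bounded \opt.) The first row reduces the additive term of \cite{EL} to $O(1/\eps)$, with a running time independent of $\eps$. The second row extends the existence of an AFPTAS to all non-decreasing functions. We do not determine the exact polylogarithmic factors.

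Our algorithms share one rounding procedure. Like that of \cite{KK}, it repeatedly halves the number of fractional variables, and as in \cite{EPR} it controls the coverage of prefixes of a sorted list. We space the constraints so that a prefix of mass $M$ loses only $O(\sqrt M)$ over all rounds together, which avoids logarithmic factors in the first row. From \cite{EL} we take the fractional version of Next Fit Increasing, the separate packing of the smallest items, the collection of displaced small items into common bins, and the rounding of $f$. A separate treatment of the few most expensive bins appears in \cite{JL}. Our lower bounds start from the encoding of {\sc 3-dimensional matching} used by Garey and Johnson \cite{GJ} for {\sc 4-partition}. We use the curvature of $f$ to make many copies of this encoding take the same decisions.

Section \ref{sec:prel} develops the common tools. Section \ref{sec:mono} applies them to monotone \gc. Our main algorithm is given in Section \ref{sec:main}, and the lower bounds in Section \ref{sec:hard}.

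\section{Preliminaries}\label{sec:prel}
We begin with an example showing that rounding the usual linear program cannot suffice. Let $f(k)=\min\{k,K\}$, and take $3K$ items of size $\frac1{2K}$. Then $\opt=2K$, whereas one and a half full bins cost $\frac32K$. Both of our algorithms therefore decide on the expensive bins before they solve a linear program.

We may assume that all sizes are positive. Indeed, let $D$ be a common denominator of the sizes and $\xi=\frac1{2nD}$. Replacing each $s_i$ by $\frac{s_i+\xi}{1+n\xi}$ does not change which sets fit into a bin. A set that fits is called a {\it configuration}. For numbers $v_i$ indexed by items we write $v(C)=\sum_{i\in C}v_i$. In intermediate solutions items may be cut. A {\it piece} that is a fraction $\gamma$ of item $i$ has size $\gamma s_i$ and {\it count} $\gamma$.

The first lemma is the column generation technique of \cite{KK}, in the form we need.

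\begin{lemma}\label{lem:lp}
Let $J\subseteq I$, let $k^*\le n$, and let $g$ be non-decreasing on $\{1,\ldots,k^*\}$ with $g(1)=1$. Consider the program
\[
\min\sum_C g(|C|)x_C\quad\mbox{s.t.}\quad \sum_{C\ni i}x_C+\sum_b y_{ib}=1\ \ (i\in J),\qquad Ay\le d,\qquad x,y\ge0,
\]
where $C$ ranges over the configurations in $J$ with $1\le|C|\le k^*$, and the non-negative matrix $A$ and vector $d$ are given explicitly. (There may be no variables $y$.) If its value is \lp, then a solution of cost at most $\lp+2$ can be found in polynomial time.
\end{lemma}
\begin{proof}
We may replace the equations by inequalities ``$\ge1$''. Surplus coverage of an item is removed by decreasing $y$ or deleting the item from configurations. This adds at most one configuration per item to the support and does not increase the cost.

The dual maximizes $\alpha(J)-d^\top\lambda$ over $\alpha,\lambda\ge0$, subject to $\alpha(C)\le g(|C|)$ and to polynomially many homogeneous constraints. The knapsack problem with an upper bound on the number of items has an FPTAS \cite{CKPP}. Applying it for every bound $k\le k^*$, we either find a violated dual constraint, or learn that $(\alpha,\lambda)/(1+\frac1n)$ is feasible, in which case we {\it accept} the point.

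For $z=1,2,\ldots$, run the ellipsoid method \cite{GLS} with this oracle and the additional constraint that the objective is at least $z$. Acceptance implies $z\le(1+\frac1n)\lp\le\lp+1$, since $\lp\le n$. So for some $z\le\lp+2$ no point is accepted, and the polynomially many constraints generated force the dual objective below $z$. We solve the primal restricted to the corresponding configurations.
\end{proof}

We next describe the rounding procedure. Suppose that the items are partitioned into at most three ordered lists, called {\it chains}, and that item $i$ has a rational {\it mass} $\mu_i>0$. For a vector $x$ indexed by an explicit list of configurations, let
\[
\mu_x(P)=\sum_Cx_C\,\mu(C\cap P).
\]
The {\it demand} of item $i$ is $\mu_x(\{i\})$. A selected configuration $C$ offers a {\it slot} for each $i\in C$. This slot can receive a total mass of $\mu_i$, from $i$ and from items that follow $i$ in its chain. Assigning a mass $\gamma\mu_j$ of item $j$ means packing a fraction $\gamma$ of it.

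\begin{lemma}\label{lem:round}
Let $T\ge1$ be an integer. Suppose that every configuration in the list has a cost, a value $x_C\in[0,1]$, and mass at most $T$ in each chain. In polynomial time we can find a $0/1$ vector $\hat x$, a vector $\tilde x$ with entries in $[0,1)$, and an assignment of part of the demands to the slots of the configurations selected by $\hat x$, with the following properties.
\begin{enumerate}
\item[(a)] The vectors $\hat x+\tilde x$ and $x$ have equal costs, and $\tilde x$ has at most $100T$ non-zero entries.
\item[(b)] The unassigned demands $r_i$ satisfy $r(P)\le\mu_{\tilde x}(P)+6\sqrt{\mu_x(P)}$ for every prefix $P$ of every chain.
\item[(c)] In a chain where all masses and demands equal 1, no item is cut.
\end{enumerate}
\end{lemma}
\begin{proof}
We modify $x$ in rounds, never changing an integral entry. Suppose that $N>100T$ entries are fractional. Let $G(P)$ be their contribution to the current mass of a prefix $P$, so $G(P)\le NT$. Put
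\[
d=\lceil N/8\rceil,\qquad \Delta=\sqrt{NT}/d\le8\sqrt{T/N}.
\]
For each chain and each $j=1,\ldots,d$, mark the shortest prefix with $G(P)\ge(j\Delta)^2$, if there is one. Consider the points of $[0,1]^N$ that preserve the cost and the value of $G$ on all marked prefixes, and move to a vertex of this polytope. At most $3d+1\le N/2$ entries remain fractional. There are logarithmically many rounds, and all coefficients of the equations come from the input, so this takes polynomial time.

Let $G'$ be the contribution of the same $N$ entries after the round. For a prefix $P$ let $j=\lfloor\sqrt{G(P)}/\Delta\rfloor\le d$. Either $j=0$ or $P$ contains the $j$-th marked prefix. Thus $\sqrt{G'(P)}\ge j\Delta\ge\sqrt{G(P)}-\Delta$. Adding the same non-negative number under both roots only brings them closer. Hence the square root of the total mass of $P$ drops by at most $\Delta$. Since $N$ is at least halved in each round, the values of $\Delta$ sum to at most $0.8\sum_{l\ge0}2^{-l/2}<3$. The final vector $x'$ therefore satisfies $\sqrt{\mu_{x'}(P)}\ge\sqrt{\mu_x(P)}-3$, which gives
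\[
\mu_x(P)-\mu_{x'}(P)\le6\sqrt{\mu_x(P)}.
\]
Let $\hat x$ and $\tilde x$ be the integral and fractional parts of $x'$. Then (a) holds.

Now scan each chain in order, and assign as much as possible of each demand to the slots that may receive it, one slot at a time. This gives (c). For (b), assume $r(P)>0$, and let $P'$ be the prefix ending at the last item of $P$ with $r_i>0$. All slots of items of $P'$ are filled by demands of $P'$, and these demands use no other slots. Hence
\[
r(P)=r(P')=\mu_x(P')-\mu_{\hat x}(P')\le\mu_{\tilde x}(P')+6\sqrt{\mu_x(P')},
\]
and (b) follows from $P'\subseteq P$.
\end{proof}

\section{An AFPTAS for monotone \gc}\label{sec:mono}
In this section $f$ need not be concave. Let $Z=\max\{Z_0,\lceil\opt\rceil\}$, and put
\[
T=\lceil\log_2Z\rceil,\qquad \zeta=\lceil\log_2T\rceil^2/T,\qquad \tau=Z/T^4,
\]
where the absolute constant $Z_0$ ensures $\zeta\le1\le\tau$. We {\it guess} $Z$. Here and later, this means that we try all possibilities and return the cheapest packing found.

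{\bf Classes of bins.} Let $c_j=(1+\zeta)^j$ for $j=0,1,\ldots$, up to the first value that is at least $Z$. Let $k_j$ be the largest $k\le n$ with $f(k)\le c_j$. The {\it class} of a bin with $k\geq 1$ items is the least $j$ with $k\le k_j$. If every bin of an optimal packing is charged the value $c_j$ of its class, the total is at most $(1+\zeta)\opt$.

A class is {\it high} if $c_j>\tau$, and {\it low} otherwise. There are $O(\log T/\zeta)=O(T/\log T)$ high classes, and the optimal packing has at most $2T^4$ high bins. We guess the number of bins in each high class. The number of possibilities is $(2T^4+1)^{O(T/\log T)}=2^{O(T)}$, which is polynomial.

Apply Lemma \ref{lem:lp} to the configurations of the low classes, with costs $c_j$. For each guessed bin $b$, of class $j$, include variables $y_{ib}$ with $\sum_is_iy_{ib}\le1$ and $\sum_iy_{ib}\le k_j$. The cost of the resulting solution $(x,y)$, together with the charges of the high bins, is at most $(1+\zeta)\opt+2$.

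{\bf Places.} We construct bins consisting of {\it places}. Every place has a size, and the sizes in a bin sum to at most 1. We distribute all items fractionally, so that each place receives a count of at most 1, and only from items no larger than the place. By the integrality of bipartite matching, we can then give every item its own sufficiently large place. A bin with at most $k_j$ places costs at most $c_j$.

We use the following device of Shmoys and Tardos \cite{ST}. Given pieces of total size $v$ and total count $w>0$, sort them by non-increasing item size, and cut them into groups of count 1 (the last group may be smaller). Give each group a place of the size of its largest item, and call the first place the {\it overflow place}. Each other place is no larger than the total size of the preceding group. So there are at most $w$ other places, and their total size is at most $v$.

We apply this device to each high bin, and move its overflow place to a new bin. The additional cost is at most $2T^4$.

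{\bf Rounding a low class.} Fix a low class $j$, and let $k=k_j$. Restrict $x$ to the configurations of this class, and let $X$ be the sum of these entries. If $k>T$, we form three chains:
\begin{itemize}
\item {\it large} items, with $s_i>1/T$, by non-increasing size, with $\mu_i=1$;
\item {\it medium} items, with $1/k<s_i\le1/T$, by non-decreasing size, with $\mu_i=Ts_i$;
\item {\it tiny} items, with $s_i\le1/k$, by non-increasing size, with $\mu_i=T/k$.
\end{itemize}
If $k\le T$, all items are treated as large. In both cases a configuration has mass at most $T$ in each chain. Lemma \ref{lem:round}, with unit costs, selects at most $X$ configurations, and we open a bin for each. By the choice of orders and masses, a slot of item $i$ receives size at most $s_i$ and count at most 1. A slot of a large item $i$ becomes a place of size $s_i$.

The unassigned mass of each chain is at most $100T^2+6\sqrt{TX}=O(T^2+X/T)$. We put it into new bins, one unit of mass per bin. For the large chain, such a bin consists of one place of size 1. For the other chains it holds size at most 1 and count at most $k$.

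Finally, we apply the device above to the medium and tiny pieces of every bin. Such pieces exist only if $k>T$, and the overflow places have size at most $1/T$, so we can collect these places $T$ to a bin. The class now uses $X+O(X/T+T^2)$ bins, each with at most $k$ places.

The values $c_j$ of the low classes sum to at most $2\tau/\zeta\le2\tau T$. The total cost is therefore at most
\[
\bigl(1+O(1/T)\bigr)\bigl((1+\zeta)\opt+2\bigr)+O(\tau T^3)+2T^4=\opt+O(\zeta Z).
\]
An error of $o(\opt)$ is at most $\eps\,\opt+t(\eps)$ for a suitable function $t$. We have thus obtained the following.

\begin{theorem}\label{thm:mono}
Monotone \gc\ has a deterministic polynomial time algorithm with error $O\bigl(\opt\,(\log\log\opt)^2/\log\opt\bigr)$. In particular, it admits an AFPTAS.
\end{theorem}

\section{An algorithm with error $O(\sqrt{\opt})$ for \gc}\label{sec:main}
We now turn to the main algorithm, so $f$ is concave. We guess $T=\lceil\sqrt{\opt}\rceil$. An item is {\it small} if its size is at most $1/T$, and {\it large} otherwise. Ties between equal sizes are broken in a fixed way. We first study packings in which small items may be cut, then outline the algorithm, and then give the details.

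\subsection{The analysis of relaxed packings}
For $q=1,\ldots,n$ let $b_q=f(q)-f(q-1)$ and $a_q=f(q)-qb_q$. Concavity gives
\[
0=a_1\le a_2\le\cdots\le a_n,\qquad 1=b_1\ge b_2\ge\cdots\ge b_n\ge0,\qquad f(k)=\min_q\,(a_q+b_qk).
\]
We may therefore let every bin choose a {\it type} $q$, and pay the {\it opening cost} $a_q$ plus the {\it rate} $b_q$ times its count. A {\it relaxed packing} is a packing into typed bins, with this cost, in which small items may be cut.

To {\it sort} a relaxed packing, order its bins by non-increasing type. Keep the large items where they are. Then refill the space occupied by small pieces, bin after bin, with the small items in non-decreasing order of size. For every $j$ this maximizes the count of small pieces in the first $j$ bins, given their total size. The rates are non-decreasing along the list, so sorting does not increase the cost.

\begin{lemma}\label{lem:uncut}
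A relaxed packing of cost $Z$ can be turned in polynomial time into a packing without cut items, of cost at most $(1+\frac1T)Z+T$, which uses no new types other than type 1.
\end{lemma}
\begin{proof}
Sort the packing. Let $i_1,i_2,\ldots$ be the cut items in order, and let $j_l$ be the first bin with a piece of $i_l$. Then $j_1<j_2<\cdots$, and $i_l$ pays at least the rate of bin $j_l$. Remove all cut items. Put each of the first $T$ into its own bin of type 1, at cost at most $T$.

For $l\ge1$, put those of $i_{lT+1},\ldots,i_{(l+1)T}$ that exist into a new bin of the same type as bin $j_{lT}$. They fit, and none of them pays more than before. The opening cost of this bin is at most the average opening cost of the bins $j_{(l-1)T+1},\ldots,j_{lT}$. So the new opening costs sum to at most $Z/T$.
\end{proof}

We also use {\sc Fractional Next Fit Increasing} (\fnfi) from \cite{EL}. It takes items, or pieces, in non-decreasing order of item size, and fills each bin completely before opening the next, cutting an item when necessary.

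\subsection{The sketch of the algorithm}
Call a type {\it cheap} if $a_q\le T$, and {\it expensive} otherwise. Space in an expensive bin is too costly for large items. We show that, at a loss of $O(T)$, the expensive bins contain exactly the $h$ smallest items, packed by \fnfi, and we guess $h$.

For the other items we solve the configuration linear program with cheap types only. After subtracting a fixed amount per item, every bin costs at most $T$. We round the solution by Lemma \ref{lem:round}, which leaves $O(T)$ fractional configurations. Rounding these up could cost $\Theta(T^2)$. Instead, we pack everything that is left by \fnfi, and we show that this exceeds the cost of the fractional configurations by only $O(T)$. Lemma \ref{lem:uncut} then removes the cuts.

\begin{theorem}\label{thm:main}
\gc\ has a deterministic polynomial time algorithm with error $O(\sqrt{\opt})$. Its cost is at most $(1+\eps)\opt+O(1/\eps)$ for all $\eps>0$ simultaneously.
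\end{theorem}

\subsection{A detailed description and analysis}
{\bf Removing the expensive bins.} Let $H$ be the set of the $h$ smallest items, and $J=I\setminus H$. Let $Z_H$ be the cost of \fnfi\ on $H$, when each bin takes its best type.

\begin{lemma}\label{lem:prefix}
For some $h\ge0$, all items of $H$ are small, and $J$ has a relaxed packing with cheap types whose cost $Z_J$ satisfies $Z_H+Z_J\le\opt+T+1$.
\end{lemma}
\begin{proof}
Sort an optimal packing, so that its $m$ expensive bins come first. Let $v$ be the total size of the large items in these bins. There are at most $vT$ such items, and we move each to its own bin of type 1. At most one small item has pieces in both an expensive bin and a cheap bin, and we move it in the same way.

The expensive bins now contain exactly the $h$ smallest items, for some $h$. These items are small, and their total size is at most $m-v$. Repack them by \fnfi\ into the same bins, in the same order. No piece moves to a later bin, so no piece pays a higher rate. At least $\lfloor v\rfloor$ expensive bins become empty, and we discard them. Altogether the cost has grown by at most $vT+1-\lfloor v\rfloor T\le T+1$.
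\end{proof}

We guess this $h$ and pack $H$ by \fnfi.

{\bf The linear program.} Let $Q$ be the largest cheap type. For real $k\ge0$ define
\[
g(k)=\min_{q\le Q}\,(a_q+b_qk),\qquad \varphi(k)=g(k)-b_Qk=\min_{q\le Q}\,\bigl(a_q+(b_q-b_Q)k\bigr).
\]
All coefficients are non-negative, so $\varphi(k)$ is non-decreasing and $\varphi(k)/k$ is non-increasing. Taking $q=1$ and $q=Q$ shows that $0\le\varphi(k)\le\min\{k,T\}$. For a relaxed packing of $J$, and for a fractional solution covering each item of $J$ exactly once, the costs under $g$ and under $\varphi$ differ by exactly $b_Q|J|$.

Since $Z_J\le T^2+T+1\le3T^2$, Lemma \ref{lem:uncut} shows that $J$ has a packing of $g$-cost at most $Z_J+4T$. Lemma \ref{lem:lp}, without variables $y$, thus gives a vector $x$ covering each item of $J$ exactly once, with
\begin{equation}\label{eq:lp}
\sum_Cg(|C|)x_C\le Z_J+4T+2\le9T^2.
\end{equation}

{\bf Rounding the solution.} We form two chains in $J$. The large items are ordered by non-increasing size and have $\mu_i=1$. The small items are ordered by non-decreasing size and have $\mu_i=Ts_i$. Apply Lemma \ref{lem:round} with the costs $\varphi(|C|)$, and open a bin for each selected configuration $C$.

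A slot of a large item receives at most one whole item, which is no larger. A slot of a small item $i$ receives size at most $s_i$, from items of size at least $s_i$, and hence count at most 1. So the bin is feasible, and its $\varphi$-cost is at most $\varphi(|C|)$. The unassigned demands, which we call the {\it remainder}, consist of whole large items and of pieces of small items.

{\bf Packing the remainder.} Define the {\it price} of item $i$ by
\[
p_i=s_i\bigl(1+\varphi(1/s_i)\bigr),
\]
and price pieces proportionally. (Prices play a role similar to that of the pseudo sizes of \cite{EKRS}.) Let $R$ be the total price of the remainder.

\begin{lemma}\label{lem:price}
$R\le\sum_C\varphi(|C|)\tilde x_C+208T$.
\end{lemma}
\begin{proof}
For each cheap type $q$ we have $s_i\varphi(1/s_i)\le a_qs_i+b_q-b_Q$. Summing over a configuration $C$ and choosing the best $q$ gives
\begin{equation}\label{eq:price}
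p(C)\le s(C)+\varphi(|C|).
\end{equation}
By (\ref{eq:lp}) and $s(J)\le\opt\le T^2$, it follows that $p(J)\le10T^2$.

Let $\rho_i=p_i/\mu_i$. This is $s_i+s_i\varphi(1/s_i)$ for a large item, and $(1+\varphi(1/s_i))/T$ for a small item. In both chains $\rho_i$ is non-increasing and at most 2. For $t>0$, the items of a chain with $\rho_i>t$ thus form a prefix $P_t$, and $\mu_x(P_t)=\mu(P_t)\le10T^2/t$. By Lemma \ref{lem:round}(b), this chain contributes to $R$ the amount
\[
\sum_i\rho_ir_i=\int_0^2r(P_t)\,dt\le\int_0^2\mu_{\tilde x}(P_t)\,dt+6\int_0^2\sqrt{10T^2/t}\,dt.
\]
The last term equals $12\sqrt{20}\,T<54T$. Summed over both chains, the first term on the right is $\sum_Cp(C)\tilde x_C$. By (\ref{eq:price}) and Lemma \ref{lem:round}(a), this sum is at most $\sum_C\varphi(|C|)\tilde x_C+100T$.
\end{proof}

\begin{lemma}\label{lem:rest}
A relaxed packing of the remainder with $\varphi$-cost at most $R+T$ can be found in polynomial time.
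\end{lemma}
\begin{proof}
Let $v_i$ be the size of the part of item $i$ in the remainder, so that $R=\sum_iv_i+\sum_iv_i\varphi(1/s_i)$. Apply \fnfi. The first bin costs at most $T$.

Consider a later bin, and let $\sigma$ be the largest size of an item with a piece in the preceding bin. Our bin has count at most $1/\sigma$, and so cost at most $\varphi(1/\sigma)$. The preceding bin is full, and each of its items satisfies $\varphi(1/s_i)\ge\varphi(1/\sigma)$. Hence the later bins together cost at most $\sum_iv_i\varphi(1/s_i)$.

Finally, move each large item that was cut to its own bin, at cost $\varphi(1)\le1$. The number of these items is at most the number of full bins, which is at most $\sum_iv_i$.
\end{proof}

{\bf The total cost.} By Lemmas \ref{lem:round}(a), \ref{lem:price} and \ref{lem:rest}, we have a relaxed packing of $J$ with $\varphi$-cost at most $\sum_C\varphi(|C|)x_C+209T$. Give each bin its best cheap type. By (\ref{eq:lp}), the cost is then at most $Z_J+213T+2$. Adding the bins of $H$ and using Lemma \ref{lem:prefix}, we get a relaxed packing of $I$ of cost at most $\opt+217T$. Lemma \ref{lem:uncut} turns it into a packing of cost at most
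\[
\Bigl(1+\frac1T\Bigr)(\opt+217T)+T\le\opt+219T+217=\opt+O(\sqrt{\opt}).
\]
There are $O(n^2)$ guesses $(T,h)$, and each takes polynomial time. Since $c\sqrt{\opt}\le\eps\,\opt+c^2/(4\eps)$ for all $c,\eps>0$, Theorem \ref{thm:main} follows.

\section{Lower bounds}\label{sec:hard}
In this section we show that neither exponent can be improved. As everywhere in the paper, $f$ is part of the input.

\subsection{The sketch of the reduction}
We take $K$ copies of an encoding of {\sc 3-dimensional matching}. In each copy, every triple is declared chosen or not chosen, and it uses a {\it selector} item of the corresponding kind. We supply $K$ selectors of each of the two kinds, so $K$ selectors of each triple are left over, and they nearly fill one bin. The function $f$ makes such a bin economical only if its selectors are almost all of one kind. Hence the copies must nearly agree. If there is no perfect matching, the loss is proportional to $K$, while the number of items is proportional to $K^2$. Without concavity, a number of items proportional to $K$ suffices.

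\begin{theorem}\label{thm:hard}
Let $\gamma=\frac12$ for \gc\ and $\gamma=1$ for monotone \gc. Unless $P=NP$, no polynomial time algorithm has error $O(n^{\gamma-\delta})$, for any fixed $0<\delta<\gamma$. Under ETH, there is a constant $c$ such that no polynomial time algorithm has error $O(n^\gamma/\log^cn)$. Since $\opt\le n$, the same holds with \opt\ in place of $n$.
\end{theorem}

\begin{corollary}
Unless $P=NP$, \gc\ has no AFPTAS with additive term $O(\eps^{-a})$ for a constant $a<1$, and monotone \gc\ has no AFPTAS with additive term $O(\eps^{-a})$ for any constant $a$.
\end{corollary}
\begin{proof}
We may assume $a>0$. With $1/\eps=\lceil n^{1/(1+a)}\rceil$, such a scheme runs in polynomial time and has error $O(n^{a/(1+a)})$. In both cases $\frac a{1+a}<\gamma$.
\end{proof}

\subsection{A detailed description and analysis}
An instance of the NP-complete problem {\sc 3-dimensional matching} \cite{GJ} consists of $m$ distinct triples $t=(t_1,t_2,t_3)\in\{1,\ldots,u\}^3$. The {\it elements} are the pairs $(i,e)$ with $1\le i\le3$ and $1\le e\le u$, and $t$ contains $(i,e)$ if $t_i=e$. The question is whether there is a {\it perfect matching}, that is, a set of triples containing each element exactly once. Let $d_{i,e}$ be the number of triples containing $(i,e)$. We may assume that $d_{i,e}\ge1$, so $u\le m$.

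{\bf The items.} Put $M=16u$ and $w(t)=t_1+ut_2+u^2t_3$. The numbers $w(t)$ are distinct. We use the following {\it coded} items, where $\beta\in\{0,1\}$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
kind & label & number of copies\\ \hline
link $t$ & $M^4w(t)+M^3t_3+M^2t_2+Mt_1$ & $K$\\
selector $(t,\beta)$ & $-M^4w(t)-3\beta$ & $K$\\
element item $(i,e,\beta)$ & $-M^ie+\beta$ & $K$ if $\beta=1$, and $(d_{i,e}-1)K$ if $\beta=0$\\
filler & $1$ & $F$
\end{tabular}
\end{center}
Let $V$ be the largest absolute value of a label, and put
\[
U=100m^2V^3,\qquad \eta=\frac1{100U^2},\qquad \Lambda=50000\,m^2U^3.
\]
Note that $\Lambda$ is bounded by a polynomial in $m$. The parameter $K\ge\Lambda$ is a multiple of $6(2U+1)$, to be chosen later, and
\[
F=\frac K{2U+1}\Bigl(3(m-u)+\sum_tM^4w(t)\Bigr).
\]
We scale the bin capacity to $B=2UK+10U$. A coded item with label $v$ has size $\sigma=2U+v$, and $\sigma_{t,\beta}$ denotes the size of selector $(t,\beta)$. In addition there are $mK^2/6$ {\it bulk} items of size $12U$. A bin holds at most $K/6$ of them, and these leave a space of $10U$.

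The {\it quintuple} $(t,\beta)$ consists of a link $t$, a selector $(t,\beta)$, and the three element items $(i,t_i,\beta)$.

\begin{lemma}\label{lem:five}
The labels of five coded items sum to zero if and only if the items form a quintuple.
\end{lemma}
\begin{proof}
The labels of a quintuple sum to zero. Conversely, suppose that five labels sum to zero, and collect the coefficients of $M^0,\ldots,M^4$ as written in the table. The first four totals have absolute value less than $M$, so all five totals vanish. The items are not all fillers, so one of them has a non-zero coefficient at one of $M^1,\ldots,M^4$. Only links have positive coefficients there, so a link $t$ is present. Cancelling its four coefficients requires a selector, and an element item for each $i$. This accounts for all five items, and they must all correspond to $t$. The coefficient of $M^0$ gives $\beta_1+\beta_2+\beta_3=3\beta$, so the four bits are equal.
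\end{proof}

{\bf The cost function.} A bin with $k$ items chooses one of the following types:
\begin{itemize}
\item {\it plain}, at cost $12Uk$;
\item {\it carrier}, at cost $10UK/6+5U-\frac12+Uk$;
\item type $(t,\beta)$, at cost $(1-2\eta\sigma_{t,\beta})B+\eta\sigma_{t,\beta}^2k$.
\end{itemize}
The minimum $\hat f(k)$ of these costs is concave and non-decreasing, with $\hat f(0)=0$ and $\hat f(1)=12U$. We set $f=\hat f/\hat f(1)$, and we use the unscaled costs until the last step.

{\bf Weights.} For a selector or a filler let $\theta=\sigma^2$. For a link $t$ let $\theta=20U^2-\sigma_{t,0}^2$. For an element item $(i,e,\beta)$ let
\[
\theta=10U^2+\beta\,(4U-3-6M^4u^{i-1}e).
\]
Since $M^4u^{i-1}e\le V$ and all coded sizes are at most $3U$, links and element items satisfy $\theta\ge10U^2\ge\sigma^2+1$. Since $\sigma_{t,1}^2-\sigma_{t,0}^2=-12U+9+6M^4w(t)$, the values $\theta$ sum to exactly $50U^2=\frac1{2\eta}$ on every quintuple.

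The {\it weight} of a coded item is $\sigma-\eta\theta$, and that of a bulk item is $11U$. The {\it excess} of a typed bin is its cost minus the weight of its items. So the cost of a packing is $W+E$, where $W$ is the total weight of all items and $E$ is the total excess. A bin is {\it perfect} if it is a carrier containing a quintuple and the maximum possible number of bulk items.

\begin{lemma}\label{lem:excess}
Perfect bins have excess zero. Every other bin has non-negative excess, and satisfies the following.
\begin{enumerate}
\item[(a)] If it contains a bulk item, its excess is at least $\frac12$.
\item[(b)] Suppose that it contains exactly $R$ selectors $(t,\beta)$. Then its excess is at least $\eta(K-R)/6$ if its type is $(t,\beta)$, and at least $\eta R$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
In a plain bin, every item contributes at least $U$ to the excess.

Consider a carrier with $K/6-j$ bulk items, and with $r$ coded items of total size $S\le12Uj+10U$. Its excess is
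\begin{equation}\label{eq:carrier}
D-\tfrac12+\eta\sum\theta,
\end{equation}
where the sum is over its coded items, and $D=10Uj+5U+Ur-S$ is an integer. If $j\ge1$, then $Ur\ge S/3$ gives $D\ge2Uj-\frac53U\ge1$. If $j=0$, then $r\le5$, and $D$ equals $(5-r)U$ minus the sum of the labels. This is positive for $r\le4$. For $r=5$ it is non-negative because the items fit, and by Lemma \ref{lem:five} it vanishes exactly for a quintuple. Thus a perfect bin has excess zero, and every other carrier has excess at least $\frac12+\eta r$.

Consider a bin of type $(t,\beta)$. Let $\sigma_*=\sigma_{t,\beta}\le2U$ and $\alpha=1-2\eta\sigma_*\ge1-\frac1{25U}$. Distribute the cost $\alpha B$ evenly over the capacity. Then each unit of free space contributes $\alpha$ to the excess. A bulk item contributes at least $12U\alpha-11U\ge1$, and a coded item contributes
\begin{equation}\label{eq:sel}
\alpha\sigma+\eta\sigma_*^2-(\sigma-\eta\theta)=\eta\bigl((\sigma-\sigma_*)^2+\theta-\sigma^2\bigr).
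\end{equation}
This is zero for selectors $(t,\beta)$, and at least $\eta$ for all other coded items. It follows that the capacity not occupied by the $R$ selectors $(t,\beta)$ contributes at least $\frac\eta{12U}$ per unit. This capacity is at least $2U(K-R)$, which completes the proof.
\end{proof}

\begin{lemma}\label{lem:yes}
If there is a perfect matching, then some packing has $E\le\frac{\eta K}{25m}$.
\end{lemma}
\begin{proof}
Let $\beta_t=1$ for the triples of the matching, and $\beta_t=0$ for the others. For each $t$, form $K$ perfect bins with the quintuple $(t,\beta_t)$. This uses all bulk items, links and element items.

The $K$ selectors $(t,1-\beta_t)$ remain. If their label is $v<0$, put them into one bin of type $(t,1-\beta_t)$, together with $K|v|/(2U+1)$ fillers. This leaves a free space of $10U$. Since $m-u$ triples have $\beta_t=0$, exactly $F$ fillers are used. By (\ref{eq:sel}), each filler contributes at most $\eta(2V)^2$, so
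\[
E\le m\Bigl(10U+\frac{KV}{2U}\cdot4\eta V^2\Bigr)=10mU+\frac{\eta K}{50m}\le\frac{\eta K}{25m},
\]
where the last step uses $K\ge\Lambda$.
\end{proof}

\begin{lemma}\label{lem:no}
If there is no perfect matching, then every packing has $E\ge\frac{\eta K}{12m}$.
\end{lemma}
\begin{proof}
Let $z$ be the number of links outside perfect bins, so there are $mK-z$ perfect bins. The remaining bulk items occupy at least $z$ other bins, and Lemma \ref{lem:excess}(a) gives $E\ge z/2$. We may therefore assume $z\le K/2$.

Let $N_t$ be the number of perfect bins with the quintuple $(t,1)$, and fix an element $(i,e)$. The triples containing it have at least $d_{i,e}K-z$ perfect bins. By the supply of element items, at most $(d_{i,e}-1)K$ of these bins have $\beta=0$, and at most $K$ have $\beta=1$. Hence
\[
K/2\le\sum_{t:\,t_i=e}N_t\le K.
\]
If no $N_t$ lay in $[\frac K{2m},\frac K2]$, then every element would be in exactly one triple with $N_t>K/2$, and these triples would form a perfect matching. So fix $t$ with $\frac K{2m}\le N_t\le\frac K2$.

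Exactly $K-N_t$ selectors $(t,1)$ lie outside perfect bins. We apply Lemma \ref{lem:excess}(b). If some bin has type $(t,1)$, then its excess is at least $\eta N_t/6\ge\frac{\eta K}{12m}$. Otherwise $E\ge\eta(K-N_t)\ge\eta K/2$.
\end{proof}

{\bf The monotone case.} We make the following changes. The bulk items are now $mK$ items of size $2UK$ and weight $10U+\frac12$, so a bin holds at most one. There is no plain type. A carrier may contain at most six items, and it costs $20U$. Every type $(t,\beta)$ costs more than $20U$. So the minimum available cost $\hat f(k)$, with $\hat f(0)=0$, is non-decreasing, and $\hat f(1)=20U$.

A carrier with a bulk item has the excess (\ref{eq:carrier}) with $D=10U-S$. Again $D$ is a non-negative integer that vanishes exactly for a quintuple. A carrier without a bulk item has excess $20U-S+\eta\sum\theta\ge2U+\eta r$. In a bin of type $(t,\beta)$, a bulk item contributes at least $2UK\alpha-10U-\frac12\ge UK$, which is half of its size. Thus Lemma \ref{lem:excess} still holds, and the proofs of Lemmas \ref{lem:yes} and \ref{lem:no} apply unchanged.

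{\bf The choice of $K$.} There are at most $7mK$ coded items. Hence $K\le n\le mK^2$ in the concave case, and $K\le n\le8mK$ in the monotone case. In both cases $n^\gamma\le8mK$. After division by $\hat f(1)\le20U$, the bounds on the cost given by Lemmas \ref{lem:yes} and \ref{lem:no} differ by more than
\[
\frac{\eta K}{25m\cdot20U}=\frac{mK}{\Lambda}\ge\frac{n^\gamma}{8\Lambda}.
\]
The instance and $W$ can be computed in time polynomial in $m$ and $K$. So a polynomial time algorithm with error at most $n^\gamma/(8\Lambda)$ on these instances decides {\sc 3-dimensional matching} in time polynomial in $m$ and $K$.

For the first claim of Theorem \ref{thm:hard}, take the least admissible $K\ge\Lambda^{\lceil2/\delta\rceil}$. It is polynomial in $m$, and $n^\delta\ge\Lambda^2$. An error of $O(n^{\gamma-\delta})$ is then less than $n^\gamma/(8\Lambda)$ for all sufficiently large $m$.

For the second claim, recall that ETH excludes deciding 3-SAT with $N$ variables in time $2^{o(N)}$. Since 3-SAT reduces to {\sc 3-dimensional matching} in polynomial time, there is a constant $\kappa>0$ such that ETH excludes deciding the latter in time $2^{O(m^\kappa)}$. Take the least admissible $K\ge2^{\lceil m^\kappa\rceil}$. Then $K=2^{O(m^\kappa)}$ and $\log_2n\ge m^\kappa$, so $\Lambda=o(\log^cn)$ for a sufficiently large constant $c$. An error of $O(n^\gamma/\log^cn)$ is again less than $n^\gamma/(8\Lambda)$ for large $m$. This completes the proof of Theorem \ref{thm:hard}.

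\end{document}
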